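# Minimal Optimal Measurements on Finite Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unknown pure state can be estimated optimally from $N$ copies by a generalized measurement with finitely many outcomes. How few outcomes are enough? We obtain three results.

**(1)** An optimal measurement on $2k$ spins-1/2 has at least $k(k+3)$ outcomes, and one on $2k+1$ spins has at least $2\lceil k(k+4)/2\rceil$. This exceeds the Delsarte–Goethals–Seidel bound by a term linear in $N$, and it is exact for all $2\le N\le 9$. In particular, the minimum for eight spins is 28, a value recently announced without proof.

**(2)** An optimal measurement on $2k+1$ spins with at most $k(k+4)+1$ outcomes consists of pairs of opposite directions. This covers all minimal measurements on seven and nine spins.

**(3)** The minimal optimal measurement on three copies of a spin-1 state has exactly 21 outcomes.

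Equivalently, these are results on positive cubature formulas on the sphere and on the complex projective plane.

## I. INTRODUCTION: THE NUMBER OF OUTCOMES

Suppose that $N$ systems of dimension $d$ are prepared in the same pure state, drawn from the unitarily invariant distribution. The largest mean fidelity with which this state can be estimated is $(N+1)/(N+d)$ [1–3]. The covariant measurement which attains it has a continuum of outcomes.

Derka, Bužek and Ekert [4], and Bužek, Drobný, Derka, Adam and Wiedemann (Ref. [5], Sec. X), showed how to replace it by a *finite* positive operator-valued measure (POVM). For spin-1/2 their POVM has $(N+1)^2$ outcomes. In the Neumark realization of Ref. [5] each outcome occupies one dimension of an enlarged Hilbert space. This motivates the search for the smallest possible number of outcomes, which we denote by $n_d(N)$.

### A. Spins-1/2

Optimal POVMs on $N$ spins-1/2 correspond to positive cubature formulas of degree $N$ on the Bloch sphere [6,7]. The bound of Delsarte, Goethals and Seidel [8] therefore gives

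$$n_2(2k)\ge (k+1)^2,\qquad n_2(2k+1)\ge (k+1)(k+2).\tag{1.1}$$

Equality occurs only for $N=1,2,3,5$ [9].

Latorre, Pascual and Tarrach [6] found $n_2(N)=4,6,10,12$ for $N=2,3,4,5$. They also constructed POVMs with 18 and 22 outcomes for $N=6,7$, and conjectured a formula for all $N$.

In 2026 Cheng and Yu [10] raised the odd bound (1.1) by two for $k\ge3$, which gave $n_2(7)=22$ and $n_2(9)=32$. They noted that their result does not show the minimizers to be antipodal. They also announced $n_2(6)=18$ and $n_2(8)=28$, with a proof in preparation. Gorbachev [11] has since proved the first value. We know of no published proof of the second.

All of these lower bounds follow from the next theorem.

**Theorem 1.** *For every $k\ge1$,*

$$n_2(2k)\ge k(k+3),\qquad n_2(2k+1)\ge 2\left\lceil \frac{k(k+4)}2\right\rceil .\tag{1.2}$$

*Equality holds for $2\le N\le9$. Moreover, in an optimal POVM on $2k+1$ spins with at most $k(k+4)+1$ outcomes, every direction occurs together with its opposite, and with the same weight.*

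| $N$ | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|
| Bound (1.1) | 16 | 20 | 25 | 30 | 36 | 42 | 49 | 56 |
| Lower bounds proved in [9–11] | 18 | 22 | 26 | 32 | 37 | 44 | 50 | 58 |
| **Theorem 1** | 18 | 22 | **28** | 32 | **40** | **46** | **54** | **60** |
| Value conjectured in [6] | 18 | 22 | 28 | 32 | 42 | 46 | 58 | 64 |

TABLE I. Number of outcomes of a minimal optimal measurement on $N$ spins-1/2.

The other standard lower bound is Yudin's, $n_2(N)\ge2/(1-\gamma)$, where $\gamma$ is the largest zero of the derivative of the Legendre polynomial of degree $N+1$ [10,12]. By Sturm comparison, its right-hand side is smaller than $1/\sin^2[j/(2N+3)]$, where $j=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$. Hence (1.2) is stronger throughout $6\le N\le24$. For large $N$ Yudin's bound is the stronger one.

### B. Spins-1

Acín, Latorre and Pascual [13] studied the same question for higher spins. They found $n_3(2)=9$. For three copies they proved $n_3(3)\ge18$ and excluded equality, but did not determine the minimum. We determine it here.

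**Theorem 2.** $n_3(3)=21$.

The configurations attaining the values 28 and 21 are known [14,15]. Our contribution is the lower bounds and the antipodality statement.

In Section II we translate optimality into a cubature condition. Section III contains the general results for spins-1/2, and Section IV treats eight spins. Theorem 2 is proved in Section V.

## II. OPTIMAL MEASUREMENTS AS WEIGHTED DESIGNS

Only the restriction of a POVM to the symmetric subspace matters. Let $D$ be the dimension of this subspace. We use the following result of Hayashi, Hashimoto and Horibe [3]. A POVM $\{\hat O_r\}$ with guesses $|z_r\rangle$ attains the optimal mean fidelity if and only if

$$\hat O_r=D\,w_r\,(|z_r\rangle\langle z_r|)^{\otimes N},\qquad w_r\ge0.\tag{2.1}$$

We discard zero elements and merge outcomes with the same guess. There remain $n$ distinct states, called *nodes*, with positive weights $w_r$.

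Let $\mathcal P_{a,b}$ be the space of polynomials homogeneous of degree $a$ in $z$ and degree $b$ in $\bar z$, regarded as functions on the unit sphere of $\mathbb C^d$. Then

$$\mathcal P_{a-1,b-1}\subset\mathcal P_{a,b},\qquad \dim\mathcal P_{a,b}=\binom{a+d-1}{a}\binom{b+d-1}{b}.\tag{2.2}$$

A space with a negative index is zero.

Let $dz$ be the invariant probability measure. By Schur's lemma, $D\int(|z\rangle\langle z|)^{\otimes N}dz$ is the identity on the symmetric subspace. Completeness of the POVM (2.1) is therefore equivalent to

$$\sum_{r=1}^n w_r f(z_r)=\int f\,dz\qquad\text{for all } f\in\mathcal P_{N,N}.\tag{2.3}$$

A weighted set satisfying (2.3) is called an *$N$-design*. For $d=2$, the space $\mathcal P_{N,N}$ consists of the polynomials of degree at most $N$ in the Bloch vector.

We write

$$\|f\|^2=\int|f|^2dz,\qquad \|f\|_w^2=\sum_r w_r|f(z_r)|^2 .$$

The corresponding inner products of $f$ and $g$ agree whenever $\bar f g\in\mathcal P_{N,N}$.

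If no nonzero function in a linear space vanishes at every node, then $n$ is at least the dimension of that space. This applies to $\mathcal P_{a,b}$ with $a+b=N$, and it gives (1.1). We next show that, for spins-1/2, it also applies to most of the spaces with $a+b=N+1$.

## III. MINIMAL MEASUREMENTS OF SPINS-1/2

### A. One degree beyond exactness

Let $d=2$, $M=N+1$ and $z_\perp=(-\bar z_2,\bar z_1)$. For a symmetric vector $v$ of $M$ spins and $a+b=M$, define

$$f_a^v(z)=\sqrt{(M+1)\tbinom Ma}\;\big\langle v\,\big|\,z^{\otimes a}\otimes z_\perp^{\otimes b}\big\rangle\ \in\ \mathcal P_{a,b}.\tag{3.1}$$

These are the usual spin-weighted spherical harmonics. They are matrix elements of the spin-$M/2$ representation at the element of $SU(2)$ with columns $z,z_\perp$.

The functions in $\mathcal P_{a-1,b-1}$ are matrix elements of representations of smaller spin. Schur orthogonality therefore gives $\|f_a^v\|=\|v\|$ and $f_a^v\perp\mathcal P_{a-1,b-1}$. By counting dimensions, every $f\in\mathcal P_{a,b}$ has a unique decomposition $f=f_a^v+h$ with $h\in\mathcal P_{a-1,b-1}$.

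Both $\bar hf_a^v$ and $|h|^2$ belong to $\mathcal P_{N,N}$. For an $N$-design it follows that

$$\|f\|_w^2=\|f_a^v\|_w^2+\|h\|^2 .\tag{3.2}$$

The design condition does not fix the first term. It does, however, relate the terms with neighboring values of $a$.

**Lemma 1.** *For every $N$-design, every $v$ and $0\le a<M$,*

$$\frac{\|f_a^v\|_w^2}{\binom Ma}+\frac{\|f_{a+1}^v\|_w^2}{\binom M{a+1}}
=\left[\frac1{\binom Ma}+\frac1{\binom M{a+1}}\right]\|v\|^2 .\tag{3.3}$$

*Proof.* Put $\hat\rho=|z\rangle\langle z|$, so that $|z_\perp\rangle\langle z_\perp|=\hat1-\hat\rho$. Then

$$\frac{|f_a^v(z)|^2}{\binom Ma}=(M+1)\,\langle v|\,\hat\rho^{\otimes a}\otimes(\hat1-\hat\rho)^{\otimes(M-a)}|v\rangle .$$

Adding the corresponding expression for $a+1$ gives

$$(M+1)\,\langle v|\,\hat\rho^{\otimes a}\otimes\hat1\otimes(\hat1-\hat\rho)^{\otimes(M-a-1)}|v\rangle .$$

This has degree at most $M-1=N$ in $\hat\rho$. Its weighted sum over the nodes therefore equals its integral, which is (3.3). ∎

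Subtract the identity (3.3) for $a+1$ from the identity for $a$. The term with index $a+1$ cancels. Since the weights are positive, $\|f_{a+2}^v\|_w^2\ge0$, and we obtain

$$\|f_a^v\|_w^2\ \ge\ \left[1-\frac{\binom Ma}{\binom M{a+2}}\right]\|v\|^2 .\tag{3.4}$$

The bracket is positive when $2a+2\le N$. In that case (3.2) shows that no nonzero member of $\mathcal P_{a,N+1-a}$ vanishes at every node. Thus $n\ge(a+1)(N+2-a)$. Taking $a=k-1$ yields

$$n_2(2k)\ge k(k+3),\qquad n_2(2k+1)\ge k(k+4).\tag{3.5}$$

### B. Opposite directions

We now work with the Bloch vectors $x_r\in S^2$. The symbol $\nabla$ denotes the gradient on the sphere, and $\partial$ the gradient in $\mathbb R^3$ or $\mathbb C^3$.

**Lemma 2.** *Let $N=2k+1$ and $n\le k(k+4)+1$. If $x_r$ is a node of an $N$-design with $n$ nodes, then $-x_r$ is a node of the same weight.*

*Proof.* Put $l=k+1$, so that $N=2l-1$.

**(1)** *The nodes are critical points of two independent harmonics.* The real polynomials on $S^2$ of degree at most $l$ and mean zero form a space $\Pi$ of dimension $(l+1)^2-1\ge n+2$. Requiring a tangent field

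$$\nabla f+x\times\nabla g,\qquad f,g\in\Pi,\tag{3.6}$$

to vanish at the nodes imposes $2n$ linear conditions. The solutions $(f,g)$ therefore form a space of dimension at least four.

The cross term $\nabla f\cdot(x\times\nabla g)$ has degree at most $2l-1$. Its integral is zero because $x\times\nabla g$ is divergence-free. The weighted sum of the squared lengths of (3.6) is consequently

$$\sum_r w_r\left(|\nabla f(x_r)|^2+|\nabla g(x_r)|^2\right).$$

Thus the solution space is $\mathcal K\times\mathcal K$, where

$$\mathcal K=\{f\in\Pi:\nabla f(x_r)=0\text{ for all }r\},\qquad \dim\mathcal K\ge2 .$$

If $f\in\mathcal K$ and $\deg g\le l-1$, then $\nabla f\cdot\nabla g$ has degree at most $2l-1$ and vanishes at the nodes. Its integral is therefore zero. It follows that $f$ is a spherical harmonic of degree $l$, which we extend to a homogeneous harmonic polynomial. The components of $x\times\partial f$ are then forms of degree $l$ vanishing at the nodes.

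**(2)** *As $f$ ranges over $\mathcal K$, these forms have no common factor.* We use the fact that a nonzero harmonic form $f$, real or complex, is not divisible by a nonconstant nonnegative form $q$. Indeed, $f=qg$ would imply $\int f\bar g=\int q|g|^2>0$, although $\deg g<\deg f$.

Suppose that an irreducible complex form $h$ is a common factor. On the cone $h=0$, every $f$ in the complexification of $\mathcal K$ satisfies $\partial f=\lambda x$ for some scalar $\lambda$ depending on the point. Euler's identity gives $lf=\lambda\,x\cdot x$.

If $h\propto x\cdot x$, this forces $x\cdot x$ to divide $f$, which is impossible. Otherwise, choose a smooth point of the cone with $x\cdot x\ne0$. Near that point, the gradient of $f/(x\cdot x)^{l/2}$ vanishes on the cone. Hence, locally on the cone,

$$f=c(f)\,(x\cdot x)^{l/2},\tag{3.7}$$

where the constant $c(f)$ depends linearly on $f$.

Choose $f\ne0$ with $c(f)=0$. Both $f$ and $\partial f$ vanish on the cone, so $f=h^mg$ with $m\ge2$ and $h\nmid g$. The equation $\Delta f=0$ now shows that $h$ divides $\partial h\cdot\partial h$.

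This says that every tangent line of the projective curve $h=0$ is tangent to the conic $x\cdot x=0$. By biduality, the curve is either that conic, already excluded, or one of its tangent lines. After a rotation we may therefore take $h=x_1+ix_2$.

Because $\mathcal K$ is real, $x_1-ix_2$ is a common factor as well. Both planes contain $(0,0,1)$, so on both of them (3.7) reads $f=f(0,0,1)\,x_3^l$. Our $f$ vanishes on both planes and is divisible by $x_1^2+x_2^2$. This is again impossible.

**(3)** *Interpolation.* By step (2), two generic linear combinations of the forms are coprime. A classical consequence of the Koszul resolution is that the intersection points of two coprime plane curves of degree $l$ impose independent conditions on forms of any degree at least $2l-2$.

There is therefore a form of degree $2l-1=N$ which equals 1 at $x_r$ and vanishes at every node other than $\pm x_r$. This form is odd, so its integral is zero. By (2.3), $-x_r$ must be a node with the same weight as $x_r$. ∎

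In particular, $n=k(k+4)$ is impossible when this number is odd. Together with (3.5), this proves (1.2) and the last assertion of Theorem 1.

Equality in (1.2) for $2\le N\le7$ follows from the constructions in Ref. [6]. For $N=9$ it follows from the classical 32-node formula recorded in Ref. [10]. The case $N=8$ remains.

## IV. THE MINIMAL MEASUREMENT OF EIGHT SPINS-1/2

A 28-node formula of degree eight with tetrahedral symmetry is due to Popov [14]. For completeness we verify such a formula exactly.

The tetrahedral rotation group is generated by cyclic permutations of the coordinates and changes of two signs. On the sphere its polynomial invariants are generated by

$$s=3\sqrt3\,x_1x_2x_3,\qquad t=3(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2),$$

$$\delta=(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_1^2).$$

An invariant weighted set is thus an 8-design if it reproduces the following seven averages:

| function | $1$ | $s$ | $t$ | $s^2$ | $st$ | $t^2$ | $\delta$ |
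|---|---|---|---|---|---|---|---|
| average | $1$ | $0$ | $3/5$ | $9/35$ | $0$ | $3/7$ | $0$ |

Give total weight $9/65$ to the four points with $s=t=1$, at which $\delta=0$. With $\alpha=\sqrt{22}$, add two orbits of twelve points, having invariants and total weights

$$s_\pm=\frac{-2\pm\alpha}{14},\qquad t_\pm=\frac{11\mp\alpha}{21},\qquad W_\pm=\frac{7(4\alpha\mp1)}{65\,\alpha}.\tag{4.1}$$

To see that these orbits exist, note that the numbers $3x_i^2$ must be the roots of $X^3-3X^2+3tX-s^2$. At the values (4.1), the discriminant is

$$(27\delta)^2=27\left[4(1-t)^3-(2+s^2-3t)^2\right]=\frac{53\,(4\alpha\pm1)^2}{98^2}>0 .\tag{4.2}$$

The roots are real and distinct. They are positive because the cubic is negative for $X\le0$.

Interchanging two coordinates reverses $\delta$, so we may choose opposite signs of $\delta$ on the two orbits. Equations (4.1) and (4.2) give $W_+|\delta_+|=W_-|\delta_-|$. Thus the average of $\delta$ vanishes.

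Each of the other six functions equals 1 on the first orbit and has the form $p\pm q\alpha$ on the other two. Its weighted sum is $(9+56p-14q)/65$. In the order of the table, the pairs $(p,q)$ are

$$(1,0),\quad\left(-\tfrac17,\tfrac1{14}\right),\quad\left(\tfrac{11}{21},-\tfrac1{21}\right),\quad\left(\tfrac{13}{98},-\tfrac2{98}\right),\quad\left(-\tfrac{44}{294},\tfrac{13}{294}\right),\quad\left(\tfrac{143}{441},-\tfrac{22}{441}\right).$$

They give $1,\,0,\,3/5,\,9/35,\,0,\,3/7$, as required. Hence $n_2(8)=28$, and Theorem 1 is proved.

## V. THE MINIMAL MEASUREMENT OF THREE SPINS-1

Let $d=N=3$, and suppose that a design with $n\le20$ nodes exists. The space $\mathcal P_{2,1}$ has dimension 18 and reproducing kernel

$$K(z,z')=6\,\langle z'|z\rangle\left(5|\langle z'|z\rangle|^2-2\right).\tag{5.1}$$

Indeed, unitary invariance forces the form $\langle z'|z\rangle(\beta_1\tau+\beta_0)$, with $\tau=|\langle z'|z\rangle|^2$. The first three moments of $\tau$ are $1/3$, $1/6$ and $1/10$. Reproducing $\langle z'|z\rangle$ and $\langle z'|z\rangle\tau$ at $z'$ then gives $\beta_1=30$ and $\beta_0=-12$.

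By (2.3), the matrix $\sqrt{w_rw_s}\,K(z_r,z_s)$ is a projector of rank 18. As in Ref. [11], we consider the complementary projector. Its rank is at most two, so there are vectors $c_r\in\mathbb C^2$ such that

$$\frac{\delta_{rs}}{w_r}-K(z_r,z_s)=\langle c_r|c_s\rangle .\tag{5.2}$$

We distinguish two cases.

### A. All vectors $c_r$ are nonzero

Multiply (5.2) by $\langle z_r|z_s\rangle$. By (5.1), the result is real. The vectors $c_r\otimes z_r$ therefore have the same Gram matrix as their complex conjugates. Hence a single linear map sends $\bar c_r\otimes\bar z_r$ to $c_r\otimes z_r$ for all $r$.

Choose the orthonormal basis of $\mathbb C^2$ so that every first component $c_{r1}$ is nonzero. There are then $3\times3$ matrices $A,B$, independent of $r$, with

$$c_{r1}z_r=\bar c_{r1}A\bar z_r+\bar c_{r2}B\bar z_r .\tag{5.3}$$

The polynomial $\det(z,A\bar z,B\bar z)\in\mathcal P_{1,2}$ vanishes at every node. By (2.3) its norm is zero, so it vanishes identically. Consequently $Ay\times By=0$ for every $y\in\mathbb C^3$.

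Taking cross products of (5.3) with $A\bar z_r$ and $B\bar z_r$, we find

$$z_r\times A\bar z_r=z_r\times B\bar z_r=0 .$$

The components of these expressions belong to $\mathcal P_{1,1}$, so they too vanish identically. Thus $z\times Ay=z\times By=0$ for all $z,y$, and $A=B=0$. This contradicts (5.3).

### B. One of the vectors $c_r$ vanishes

Take the corresponding node to be $(1,0,0)$. By (5.2), its weight is $1/18$, and its squared overlap with each other node is $0$ or $2/5$. After a choice of phases, the other nodes have the forms

$$(0,y),\quad y\in L,\qquad\text{and}\qquad\left(\sqrt{2/5},\sqrt{3/5}\,y\right),\quad y\in Y,$$

where $L$ and $Y$ are sets of unit vectors in $\mathbb C^2$. In the rest of this subsection, $\mathcal P_{a,b}$ refers to $\mathbb C^2$.

Apply (2.3) to $z_1^{3-a}\bar z_1^{\,3-b}f(z_2,z_3)$, with $f\in\mathcal P_{a,b}$ and $a,b\le3$. The integral is zero for $a\ne b$. For $a=b=0,1,2,3$ it equals $\int f$ multiplied by $1/10$, $1/15$, $1/10$, $2/5$, respectively. The first node contributes only for $a=b=0$, and $L$ contributes only for $a=b=3$.

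It follows that $Y$ and $L$ have total weights $25/36$ and $1/4$. Their normalized measures $\nu$ and $\lambda$ satisfy

$$\nu(f)=\int f,\qquad f\in\mathcal P_{a,b},\quad a,b\le3,\quad(a,b)\ne(3,3),\tag{5.4}$$

$$5\lambda(f)+3\nu(f)=8\int f,\qquad f\in\mathcal P_{3,3}.\tag{5.5}$$

In particular, $\nu$ is a spin-1/2 2-design, possibly with repeated states. Lemma 1 with $M=3$ gives

$$\|f_1^v\|_\nu^2+\|f_2^v\|_\nu^2=2\|v\|^2 .\tag{5.6}$$

By (3.2), $\|f\|_\nu^2\le2\|f\|^2$ on $\mathcal P_{2,1}$. Equation (5.5) then gives $\|f\|_\lambda^2\ge\frac25\|f\|^2$ on this six-dimensional space. Therefore

$$|L|\ge6,\qquad |Y|\le20-1-6=13 .\tag{5.7}$$

Next consider the spaces $\mathcal P_{0,1}$, $\mathcal P_{1,1}$, $\mathcal P_{2,0}$ and $\mathcal P_{2,1}$, of dimensions 2, 4, 3 and 6. By (5.4) they are mutually orthogonal with respect to $\nu$, and restriction to $Y$ is injective on the first three. Let $\kappa$ be the dimension of the kernel of restriction on the fourth. Then $|Y|\ge15-\kappa$, so $\kappa\ge2$.

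By (3.2) and complex conjugation, each of the two quadratic forms in (5.6) has a kernel of dimension $\kappa$. These kernels intersect trivially in the four-dimensional space of vectors $v$. Hence $\kappa=2$, and both $\mathcal P_{2,1}$ and $\mathcal P_{1,1}$ restrict to four-dimensional spaces on $Y$.

Choose independent linear forms $\ell,\ell'$ on $\mathbb C^2$, with $\ell$ nowhere zero on $Y$. On $Y$ we have $\ell\,\mathcal P_{1,1}=\mathcal P_{2,1}$. The restriction of $\mathcal P_{1,1}$ is therefore closed under multiplication by $\ell'/\ell$. It contains the constants, and $\ell'/\ell$ separates rays. It must thus contain every function on the set of rays represented in $Y$, so there are exactly four such rays.

On each ray the elements of $Y$ have the form $e^{i\varphi}y_j$. Choose a holomorphic cubic $p$ which is nonzero at $y_j$ and vanishes on the other three rays. Applying (5.4) to $p\,\bar\ell^{\,3-q}$ gives

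$$\sum_{\varphi}\nu(\{e^{i\varphi}y_j\})\,e^{iq\varphi}=0,\qquad q=1,2,3 .$$

The functions $1,e^{i\varphi},e^{2i\varphi},e^{3i\varphi}$ are therefore orthogonal on this part of $Y$, which must contain at least four points. Hence $|Y|\ge16$, contradicting (5.7).

Both cases are impossible, and so $n_3(3)\ge21$.

### C. A measurement with 21 outcomes

The bound is attained by the Hesse configuration; for weighted designs of this kind see Ref. [15]. Let $\omega=e^{2\pi i/3}$, and take:

- the nine cyclic shifts of the vectors $(0,1,-\omega^j)/\sqrt2$, each with weight $2/45$;
- the three basis vectors and the nine vectors $(1,\omega^j,\omega^m)/\sqrt3$, each with weight $1/20$.

The weights sum to one. A vector of the first family has squared overlap $1/4$ with the eight others in its family, and $1/2$ with eight vectors of the second family. A vector of the second family has squared overlap $1/3$ with nine others in its family. All remaining overlaps between distinct vectors vanish.

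Thus $\hat S=\sum_rw_r(|z_r\rangle\langle z_r|)^{\otimes3}$ satisfies

$$\mathrm{Tr}\,\hat S^2=9\left(\tfrac2{45}\right)^2\cdot\tfrac98+144\cdot\tfrac2{45}\cdot\tfrac1{20}\cdot\tfrac18+12\left(\tfrac1{20}\right)^2\cdot\tfrac43=\tfrac1{10}.$$

A density operator on the ten-dimensional symmetric subspace has this purity only if it equals $\hat1/10$. The operators (2.1) therefore form an optimal POVM, and Theorem 2 is proved.

## VI. CONCLUSIONS

Optimality on $N$ copies fixes the moments of a measurement only up to order $N$. For spins-1/2, the identity (3.3) together with positivity also controls part of order $N+1$. This leads to a bound for every $N\ge2$ which is exact through $N=9$. For eight spins, the 81 outcomes of the construction in Ref. [5] can be reduced to 28 and no further.

For three spins-1 the minimum is 21. Since $21\le3^3$, the Neumark extension of a minimal POVM fits inside the Hilbert space of the three particles, and no ancilla is required.

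We do not claim equality in (1.2) for $N\ge10$. The lower bound at $N=11$ coincides with the value 46 conjectured in Ref. [6], but we have no measurement attaining it.

## REFERENCES

[1] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

[2] S. Massar and S. Popescu, Phys. Rev. Lett. **74**, 1259 (1995).

[3] A. Hayashi, T. Hashimoto and M. Horibe, *Reexamination of optimal quantum state estimation of pure states*, quant-ph/0410207.

[4] R. Derka, V. Bužek and A. K. Ekert, Phys. Rev. Lett. **80**, 1571 (1998).

[5] V. Bužek, G. Drobný, R. Derka, G. Adam and H. Wiedemann, *Quantum state reconstruction from incomplete data*, quant-ph/9805020.

[6] J. I. Latorre, P. Pascual and R. Tarrach, *Minimal optimal generalized quantum measurements*, quant-ph/9803066.

[7] S. Iblisdir and J. Roland, *Optimal finite measurements and Gauss quadratures*, quant-ph/0410237.

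[8] P. Delsarte, J. M. Goethals and J. J. Seidel, Geom. Dedicata **6**, 363 (1977).

[9] E. Bannai and R. M. Damerell, J. Math. Soc. Japan **31**, 199 (1979); J. London Math. Soc. **21**, 13 (1980).

[10] Z. Cheng and D. Yu, *Positive cubature on $S^2$: low-degree rigidity and uniform bounds*, arXiv:2609.40210.

[11] D. V. Gorbachev, *Parametric families of minimal positive cubature formulas of degrees 4 and 6 on the 2-sphere*, arXiv:2610.14287.

[12] V. A. Yudin, *Lower bounds for spherical designs*, Izv. Math. **61**, 673 (1997).

[13] A. Acín, J. I. Latorre and P. Pascual, *Optimal generalized quantum measurements for arbitrary spin systems*, quant-ph/9904056.

[14] A. S. Popov, *Cubature formulae for a sphere which are invariant with respect to the tetrahedral group*, Comput. Math. Math. Phys. **35**, 369 (1995).

[15] M. Mohammadpour and S. Waldron, *Constructing high order spherical designs as a union of two of lower order*, preprint (2019).
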